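\documentclass[11pt,a4paper]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof.}\space}{\hfill$\Diamond$\medskip}

\DeclareMathOperator{\girth}{girth}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Colouring powers and unbounded girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Mohar (2002) asked how large the chromatic number of the $t$-th power of a graph can be, given that the graph has maximum degree at most $d$ and girth at least $g$. We show that the answer is $\Theta(d^t)$ as $d\to\infty$ whenever $t\ge 3g$. In fact, there are graphs of girth at least $g$ and diameter at most $t$ whose order is within a constant factor of the Moore bound. Hence the girth needed to force a bound of $O(d^t/\log d)$ is linear in $t$, which answers a question of Kang and Pirot (2016). The construction uses no finite geometry. It combines small random graphs so that the pairs of vertices they fail to connect can be repaired recursively.
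\end{abstract}

\section{Introduction}\label{sec:intro}

Given a graph $G$ and a positive integer $t$, the {\em $t$-th power} $G^t$ is obtained from $G$ by joining every two vertices at distance at most $t$. If $G$ has maximum degree at most $d$, then greedy colouring gives
\begin{align}\label{eqn:greedy}
\chi(G^t)\le d^t+1.
\end{align}
How large must the girth of $G$ be before~\eqref{eqn:greedy} can be improved by more than a constant factor? To study this, we write
\begin{align*}
\chi^t_g(d):=\max\{\chi(G^t) : \Delta(G)\le d \text{ and } \girth(G)\ge g\}.
\end{align*}
Throughout, $t$ and $g$ are fixed, $d\to\infty$, and implicit constants may depend on $t$ and $g$.

The question is settled for the first two powers. Cliques attain~\eqref{eqn:greedy} for $t=1$, while Johansson~\cite{Joh96} proved that $\chi^1_4(d)=\Theta(d/\log d)$. Alon and Mohar~\cite{AlMo02} proved that $\chi^2_6(d)\sim d^2$ and $\chi^2_7(d)=\Theta(d^2/\log d)$.

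For general $t$, the two ends of the range of $g$ are understood. Alon and Mohar showed that $\chi^t_g(d)=\Omega(d^t/\log d)$ for every $g$, with a matching upper bound when $g\ge 3t+1$. Following a remark of Kaiser and Kang~\cite{KaKa14}, Kang and Pirot~\cite{KaPi16} improved this to
\begin{align}\label{eqn:upper}
\chi^t_g(d)=\Theta(d^t/\log d)\quad\text{for all } g\ge 2t+3.
\end{align}
They later showed that it is enough to forbid one even cycle length $\ell\ge 2t+2$~\cite{KaPi18}. At the other end, Cames van Batenburg and Korsky~\cite{CaKo26} recently proved Bollob\'as's conjecture on the degree diameter problem, and so $\chi^t_3(d)\sim d^t$. Their graphs contain many triangles.

Alon and Mohar conjectured that each $t$ has a {\em critical girth} $g_t$, with $\chi^t_g(d)=\Theta(d^t)$ for $g\le g_t$ and $\chi^t_g(d)=\Theta(d^t/\log d)$ for $g>g_t$. Using generalised polygons, Kang and Pirot~\cite{KaPi16} showed that $g_t$, if it exists, is at least $6$ for $t\ge4$ and at least $8$ for $t\ge 11$. They asked for constructions showing that $g_t\to\infty$, and they suspected that $g_t$ is linear in $t$. They also pointed out that incidence structures are unlikely to give girth beyond $12$ or $16$, the relevant polygons being ruled out by the theorem of Feit and Higman~\cite{FeHi64}.

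Our main result gives such constructions, with girth linear in $t$.

\begin{theorem}\label{thm:main}
Let $g\ge3$ and $t\ge 3g$. There is a constant $c>0$ such that, for all sufficiently large $d$, there is a graph with maximum degree at most $d$, girth at least $g$ and at least $cd^t$ vertices, in which every two vertices are joined by a walk of length exactly $t$.
\end{theorem}

These graphs have diameter at most $t$, so their order is best possible up to the value of $c$ by the Moore bound, cf.~\cite{MiSi13}. For comparison, a binomial random graph of average degree $d$ and diameter $t$ has only $O(d^t/\log d)$ vertices~\cite{Bol81}.

Since the $t$-th powers of these graphs are complete, we obtain the order of $\chi^t_g(d)$ for each $g$ and all large $t$. To state the consequence without assuming that $g_t$ exists, let $g_t^-$ be the largest $g$ for which $\chi^t_g(d)=\Theta(d^t)$, and let $g_t^+$ be the largest $g$ for which $\chi^t_g(d)$ is not $O(d^t/\log d)$. The conjecture of Alon and Mohar says that $g_t^-=g_t^+$.

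\begin{corollary}\label{cor:vertex}
If $g\ge3$ and $t\ge3g$, then $\chi^t_g(d)=\Theta(d^t)$, and for even $t$ this order is attained by bipartite graphs. Consequently, for every $t$,
\begin{align*}
\lfloor t/3\rfloor\le g_t^-\le g_t^+\le 2t+2.
\end{align*}
\end{corollary}

We do not prove that $g_t^-=g_t^+$. Table~\ref{tab:summary} shows what is now known for large $t$.

\begin{table}
\centering
\begin{tabular}{| l | l | l |}
\hline
Girth & $\chi^t_g(d)$ & Source\\
\hline
$g=3$ & $(1+o(1))d^t$ & \cite{CaKo26}\\
$g\le 8$ & $\Theta(d^t)$ & \cite{KaPi16}\\
$g\le t/3$ & $\Theta(d^t)$ & Corollary~\ref{cor:vertex}\\
$t/3<g\le 2t+2$ & $\Omega(d^t/\log d)$ and $O(d^t)$ & \cite{AlMo02} and~\eqref{eqn:greedy}\\
$g\ge 2t+3$ & $\Theta(d^t/\log d)$ & \cite{AlMo02,KaPi16}\\
\hline
\end{tabular}
\caption{The problem of Alon and Mohar for large $t$.\label{tab:summary}}
\end{table}

Theorem~\ref{thm:main} also applies to two related problems. Kaiser and Kang~\cite{KaKa14} showed that the {\em distance-$t$ chromatic index} $\chi(L(G)^t)$, where $L(G)$ is the line graph, is $O(d^t/\log d)$ for graphs of girth at least $2t+1$, and they asked for the critical girth in that setting. Kang and Pirot~\cite{KaPi16} asked how small the stability number $\alpha(G^t)$ can be.

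\begin{corollary}\label{cor:other}
Let $g\ge 3$, and let $G$ range over the graphs of maximum degree at most $d$ and girth at least $g$.
\begin{enumerate}
\item If $t\ge 3g+1$, then the maximum of $\chi(L(G)^t)$ is $\Theta(d^t)$.
\item If $t\ge 3g$, then the infimum of $\alpha(G^t)/|V(G)|$ is $\Theta(d^{-t})$.
\end{enumerate}
\end{corollary}

Let us describe the construction. We aim to connect each of $\Theta(d^t)$ inputs to each of $\Theta(d^t)$ outputs through a layered graph of length $t$. A random layered graph of degree $d$ has few short cycles, but it misses a constant proportion of the pairs. The missed pairs are too numerous and too unstructured to repair cheaply.

We therefore build the graph from three smaller random blocks, each responsible for one third of the coordinates of a vertex. The missed pairs then form a union of three blow-ups of sparse bipartite graphs. Each blow-up is coarse enough that, in a new graph of the same kind, a single internal vertex determines whether the pairs routed through it belong to the blow-up. We discard the other vertices of that layer, and this lets the new graph have much smaller degree. The new graph also misses some pairs, but these again form three blow-ups, sparser and nearly as coarse as before. So the procedure can be repeated, and the degrees used form a convergent series.

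Changing one coordinate at a time is the idea of the Hamming-type construction in~\cite{KaPi16}. Covering ever sparser leftovers is in the spirit of iterative absorption, cf.~\cite{GKLO23}. We control the girth by a switching argument of the kind used by Erd\H{o}s and Sachs~\cite{ErSa63} and by Sauer and Spencer~\cite{SaSp78}. The proof of Theorem~\ref{thm:main} uses none of the results of these papers.

The switching argument is in Section~\ref{sec:gluing} and the blocks are in Section~\ref{sec:blocks}. The repair step is in Section~\ref{sec:repair}, and we iterate it in Section~\ref{sec:iteration}. The results above are deduced in Section~\ref{sec:conclusion}.

\section{Identifications that preserve girth}\label{sec:gluing}

We shall repeatedly assemble graphs by identifying vertices. The next lemma says that this can be done without creating short cycles, provided that each vertex has enough possible partners.

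\begin{lemma}\label{lem:gluing}
Let $g\ge3$ and $\Delta\ge1$, and let $G$ be a graph of maximum degree at most $\Delta$ and girth at least $g$. Let $P_1,\dots,P_m,Q_1,\dots,Q_m$ be pairwise disjoint sets of vertices with
\begin{align*}
|P_i|=|Q_i|\ge 2(2\Delta)^{g-1}\quad\text{for all } i.
\end{align*}
Then there are bijections $\pi_i:P_i\to Q_i$ such that identifying $p$ with $\pi_i(p)$, for all $i$ and all $p\in P_i$, yields a simple graph of girth at least $g$.
\end{lemma}

\begin{proof}
For a choice $\pi=(\pi_i)$ of bijections, let $G_\pi$ be the resulting multigraph. It has the same edge set as $G$ and maximum degree at most $2\Delta$. We regard cycles as sets of edges, and we count loops and pairs of parallel edges as cycles of lengths $1$ and $2$. Choose $\pi$ to maximise the girth $\ell$ of $G_\pi$ and, subject to this, to minimise the number of cycles of length $\ell$. Suppose for a contradiction that $\ell<g$.

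Let $C$ be a cycle of length $\ell$ in $G_\pi$. It is not a cycle of $G$, so there are $p\in P_i$ and $q=\pi_i(p)$ such that, in $G$, each of $p$ and $q$ is incident with exactly one edge of $C$. Fewer than $2(2\Delta)^{g-1}$ vertices of $G_\pi$ lie within distance $\ell$ of a given vertex. Hence there are $p'\in P_i$ and $q'=\pi_i(p')$ such that the vertices $\{p,q\}$ and $\{p',q'\}$ of $G_\pi$ are at distance more than $\ell$.

Let $\pi'$ be obtained from $\pi$ by pairing $p$ with $q'$ and $p'$ with $q$ instead. Let $G^-$ be the multigraph in which all identifications are made except those involving $p,q,p',q'$.

Consider a cycle $C'$ of length at most $\ell$ in $G_{\pi'}$. We show that it is a cycle of $G^-$. If not, then its edges form one or two paths in $G^-$, each with two distinct ends in $\{p,q,p',q'\}$. By the choice of $p'$, each of these paths joins $p$ to $q$ or joins $p'$ to $q'$. It therefore becomes a closed trail in $G_\pi$, and so it has length at least $\ell$. Thus there is only one path. But its ends are not identified in $G_{\pi'}$, which is absurd.

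So $C'$ is a cycle of $G^-$. It is then a closed trail of length at most $\ell$ in $G_\pi$, and hence a cycle of length exactly $\ell$ there. Moreover $C'\ne C$, since $C$ is not a cycle of $G^-$. Therefore $G_{\pi'}$ has larger girth than $G_\pi$, or has the same girth and fewer shortest cycles. This contradicts the choice of $\pi$.
\end{proof}

\section{Random blocks}\label{sec:blocks}

A {\em network of length $\ell$ from $A$ to $B$} is a graph whose vertex set is partitioned into layers numbered $0,\dots,\ell$, with edges only between consecutive layers, such that layer $0$ is $A$ and layer $\ell$ is $B$. The vertices of $A$ are the {\em inputs}, those of $B$ are the {\em outputs}, and the others are {\em internal}. The network {\em links} a pair $(a,b)\in A\times B$ if it contains a path of length $\ell$ from $a$ to $b$.

Our blocks are networks of large girth that link most pairs. They may have more outputs than inputs, with the extra degree this requires confined to the last step.

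\begin{lemma}\label{lem:block}
Fix $r\ge3$ and let $D$ be a sufficiently large integer. Let $N=D^r$, and let $s,\mu\le D^{1/(4r)}$ be positive integers. Then there is a network of length $r$ and girth at least $r$, from a set $A$ of size $N$ to a set $B$ of size $sN$, such that
\begin{enumerate}
\item each internal layer has $\mu N$ vertices;
\item each vertex has at most $2\mu D$ neighbours in each layer, except that a vertex of layer $r-1$ has at most $2sD$ neighbours in $B$;
\item at most $(2/3)^\mu|A||B|$ pairs are not linked.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the edgeless graph on $A\cup B$ and perform $\mu$ rounds. Each round adds $N$ new vertices to each internal layer, and links at least a third of the pairs not yet linked. Let $H$ be the network at the start of a round. Inductively, it has girth at least $r$ and satisfies the degree bounds in~(ii), so its maximum degree is at most $4\mu sD$.

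Let $L_0=A$ and $L_r=B$, and let $L_1,\dots,L_{r-1}$ be new sets of size $N$. Form a random graph $\Gamma$ by joining each pair of vertices in consecutive sets $L_{i-1},L_i$ independently with probability $p=D/N=D^{1-r}$. The expected number of neighbours of a vertex in an adjacent set is $D$, except that a vertex of $L_{r-1}$ expects $sD$ neighbours in $B$. Let $\mathcal{E}$ be the event that none of these numbers exceeds twice its expectation. By the Chernoff bound each exceeds it with probability at most $e^{-D/3}$, so $\Pr(\mathcal{E})=1-o(1)$ as $D\to\infty$.

Call a cycle {\em short} if its length is less than $r$. Obtain $\Gamma'$ from $\Gamma$ by deleting every edge that lies on a short cycle of $H\cup\Gamma$. Then $H\cup\Gamma'$ has girth at least $r$.

\begin{claim}\label{clm:link}
Each pair $(a,b)\in A\times B$ is linked by $\Gamma'$ with probability at least $1/2-o(1)$.
\end{claim}

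\begin{claimproof}
Let $Z$ be the number of paths of length $r$ from $a$ to $b$ in $\Gamma$. There are $N^{r-1}$ potential paths, so $\E Z=N^{r-1}p^r=1$.

Two distinct potential paths that share $v$ internal vertices share at most $v$ edges. To see this, fix a layer in which they differ and map each shared edge to its end nearer that layer. Hence
\begin{align*}
\E Z^2\le 1+\sum_{v\ge0}\binom{r-1}{v}N^{2(r-1)-v}p^{2r-v}=1+\left(1+\frac1D\right)^{r-1}=2+o(1).
\end{align*}
By the Cauchy--Schwarz inequality, $\Pr(Z>0)\ge 1/2-o(1)$.

Now fix a potential path $P$ and condition on $P\subseteq\Gamma$. The graph $H\cup P$ has no short cycle, because any of its cycles that uses an edge of $P$ uses all $r$ of them. So a short cycle of $H\cup\Gamma$ through an edge of $P$ consists of an edge $e\notin E(H\cup P)$ together with a path that has at most $r-2$ edges and contains a vertex of $P$.

The edges of $H\cup\Gamma$ are still independent, and every vertex has expected degree at most $4\mu sD+2+(s+1)D\le 7\mu sD$. Thus the expected number of paths with $k$ edges that have a given vertex in a given position is at most $(7\mu sD)^k$. The path determines $e$, which is present with probability at most $p$, independently of the path. So the conditional probability that an edge of $P$ is deleted is at most
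\begin{align*}
r^3(7\mu sD)^{r-2}p=O\big((\mu s)^{r-2}/D\big)=O(D^{-1/2}).
\end{align*}
Since $\E Z=1$, the probability that some path counted by $Z$ loses an edge is $o(1)$.
\end{claimproof}

For large $D$, each pair therefore has probability at least $1/3$ of being linked by $\Gamma'$ while $\mathcal{E}$ holds. By averaging, some outcome in $\mathcal{E}$ links at least a third of the pairs that $H$ does not link. We replace $H$ by $H\cup\Gamma'$ for this outcome. Only the vertices of $A\cup B$ gain edges in more than one round, so~(ii) is maintained.
\end{proof}

\section{A three-block construction}\label{sec:repair}

Let $X$ and $Y$ be disjoint sets of size $n$. We say that a set $R\subseteq X\times Y$ is
\begin{itemize}
\item {\em $N$-coarse} if there are partitions of $X$ into classes of size $N$ and of $Y$ into classes of size $N^2$, such that $R$ is a union of products of a class of $X$ with a class of $Y$;
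\item {\em $s$-sparse} if each element of $X\cup Y$ lies in at most $n/s$ pairs of $R$.
\end{itemize}
Different coarse sets may use different partitions. By subdividing classes, an $N$-coarse set is also $M$-coarse whenever $M$ divides $N$.

The next lemma is the heart of the proof. It links most of a coarse and sparse set of pairs, using degree of order $\mu(n/s)^{1/(3r)}$, and it leaves behind sets that are just as coarse.

\begin{lemma}\label{lem:repair}
Fix $r\ge3$ and let $D$ be a sufficiently large integer. Let $s,\mu\le D^{1/(4r)}$ be positive integers, and put $N=D^r$ and $n=sN^3$. Let $F$ be a network of length $3r$ from $X$ to $Y$, where $|X|=|Y|=n$, with girth at least $r$ and maximum degree at most $D^{1+1/(2r)}$. Let $R\subseteq X\times Y$ be $N$-coarse and $s$-sparse. Then there is a network $T$ of length $3r$ from $X$ to $Y$, sharing no internal vertex with $F$, such that
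\begin{enumerate}
\item $F\cup T$ has girth at least $r$;
\item $T$ has at most $3r\mu n$ internal vertices and maximum degree at most $13\mu D$;
\item there are $N$-coarse sets $R_1,R_2,R_3$, each of size at most $(2/3)^\mu n^2$, such that $T$ links every pair in $R\setminus(R_1\cup R_2\cup R_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every graph to which we apply Lemma~\ref{lem:gluing} in this proof has maximum degree at most $\Delta=13D^{1+1/(2r)}$, and every set to be identified has size at least $N$. The size condition of that lemma, with $g=r$, is then satisfied, because
\begin{align*}
2(2\Delta)^{r-1}=O(D^{r-1/2})=o(N).
\end{align*}

Take sets $X_i$ and $Y_i$ with
\begin{align*}
|X_1|=|X_3|=|Y_2|=|Y_3|=N\quad\text{and}\quad |X_2|=|Y_1|=sN.
\end{align*}
Let $B_1$ be a network from $X_1$ to $Y_1$ given by Lemma~\ref{lem:block}. Let $B_2$ be a copy of $B_1$ with its layers in reverse order, viewed as a network from $X_2$ to $Y_2$. Let $B_3$ be a network from $X_3$ to $Y_3$ given by Lemma~\ref{lem:block} with $1$ in place of $s$. Write $\Lambda_i\subseteq X_i\times Y_i$ for the set of pairs not linked by $B_i$, so that $|\Lambda_i|\le(2/3)^\mu|X_i||Y_i|$.

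We first combine these blocks into a network $T_0$ of length $3r$. Its layers $0$, $r$, $2r$ and $3r$ are, respectively,
\begin{align*}
X_1\times X_2\times X_3,\qquad Y_1\times X_2\times X_3,\qquad Y_1\times Y_2\times X_3,\qquad Y_1\times Y_2\times Y_3.
\end{align*}
Layer $r$ has size $sn$ and the other three have size $n$. The definition depends on a permutation $\alpha_{x_2}$ of $Y_1$ for each $x_2\in X_2$, and a permutation $\beta_{x_3}$ of $Y_2$ for each $x_3\in X_3$. All copies of blocks below have disjoint sets of internal vertices.
\begin{description}
\item[Stage 1.] For each $(x_2,x_3)$, take a copy of $B_1$. Place its input $x_1$ at $(x_1,x_2,x_3)$ and its output $y$ at $(\alpha_{x_2}(y),x_2,x_3)$.
\item[Stage 2.] For each $(y_1,x_3)$, take a copy of $B_2$. Place its input $x_2$ at $(y_1,x_2,x_3)$ and its output $y$ at $(y_1,\beta_{x_3}(y),x_3)$.
\item[Stage 3.] For each $(y_1,y_2)$, take a copy of $B_3$. Place its input $x_3$ at $(y_1,y_2,x_3)$ and its output $y_3$ at $(y_1,y_2,y_3)$.
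\end{description}
It is essential that each permutation depends on just one coordinate, since this is what will keep the missed pairs coarse.

\begin{claim}\label{clm:girth}
The permutations can be chosen so that $T_0$ has girth at least $r$.
\end{claim}

\begin{claimproof}
Stages 1 and 2 together form a disjoint union of isomorphic graphs, one for each $x_3$. This graph is made from copies of $B_1$ indexed by $X_2$ and copies of $B_2$ indexed by $Y_1$. For each $x_2$, the permutation $\alpha_{x_2}$ identifies the $sN$ outputs of copy $x_2$ of $B_1$ with the $sN$ inputs labelled $x_2$ in the copies of $B_2$. The permutations $\beta_{x_3}$ only rename the outputs of this graph. By Lemma~\ref{lem:gluing}, we can choose the $\alpha_{x_2}$ so that it has girth at least $r$.

Similarly, Stages 2 and 3 together form a disjoint union of isomorphic graphs, one for each $y_1$, which do not depend on the $\alpha_{x_2}$. For each $x_3$, the permutation $\beta_{x_3}$ identifies the $N$ outputs of copy $x_3$ of $B_2$ with the $N$ inputs labelled $x_3$ in the copies of $B_3$. By Lemma~\ref{lem:gluing}, we can choose the $\beta_{x_3}$ so that this graph too has girth at least $r$.

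Any remaining cycle has edges in both Stage 1 and Stage 3, and so has length more than $2r$.
\end{claimproof}

Next we discard the part of $T_0$ that is not needed for $R$. Let $\mathcal{X}$ and $\mathcal{Y}$ be partitions of $X$ and $Y$ witnessing that $R$ is $N$-coarse. Then
\begin{align*}
|\mathcal{X}|=sN^2=|X_2\times X_3|\quad\text{and}\quad|\mathcal{Y}|=sN=|Y_1|.
\end{align*}
Call a class of $\mathcal{X}$ and a class of $\mathcal{Y}$ {\em related} if their product lies in $R$. As $R$ is $s$-sparse, each class is related to at most a $1/s$ proportion of the classes on the other side.

Given bijections $\varphi:X_2\times X_3\to\mathcal{X}$ and $\psi:Y_1\to\mathcal{Y}$, obtain $T_1$ from $T_0$ by deleting each vertex $(y_1,x_2,x_3)$ of layer $r$ for which $\varphi(x_2,x_3)$ and $\psi(y_1)$ are not related. At most $n$ vertices of layer $r$ survive. Each stage has $sN^2$ copies of its block, so every other internal layer has at most $\mu n$ vertices. Hence $T_1$ has at most $3r\mu n$ internal vertices.

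\begin{claim}\label{clm:degree}
The bijections can be chosen so that $T_1$ has maximum degree at most $13\mu D$.
\end{claim}

\begin{claimproof}
In $T_0$, each vertex has at most $2\mu D$ neighbours in each layer, except that a vertex of layer $r-1$ or $r+1$ has at most $2sD$ neighbours in layer $r$. So it suffices to ensure that at most $11D$ of the latter survive. Choose $\varphi$ and $\psi$ independently and uniformly at random.

The neighbours in layer $r$ of a vertex of layer $r-1$ have the same pair $(x_2,x_3)$ and distinct values of $y_1$. Conditionally on $\varphi$, any $k$ of them therefore all survive with probability at most $s^{-k}$. The neighbours in layer $r$ of a vertex of layer $r+1$ have the same $y_1$ and distinct pairs $(x_2,x_3)$, so the same bound holds conditionally on $\psi$. In either case, at least $11D$ neighbours survive with probability at most
\begin{align*}
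\binom{2sD}{11D}s^{-11D}\le\left(\frac{2e}{11}\right)^{11D}<2^{-11D}.
\end{align*}
The number of vertices is polynomial in $D$, so a union bound completes the proof.
\end{claimproof}

Finally, we apply Lemma~\ref{lem:gluing} to the disjoint union of $F$ and $T_1$. For each $(x_2,x_3)$, we identify the $N$ inputs $X_1\times\{(x_2,x_3)\}$ with the class $\varphi(x_2,x_3)$. For each $y_1$, we identify the $N^2$ outputs $\{y_1\}\times Y_2\times Y_3$ with the class $\psi(y_1)$. This turns $T_1$ into a network $T$ from $X$ to $Y$ that satisfies (i) and~(ii).

The identification gives each $x\in X$ coordinates $(x_1,x_2,x_3)$ and each $y\in Y$ coordinates $(y_1,y_2,y_3)$. Define
\begin{align*}
R_1&=\{(x,y) : (x_1,\alpha_{x_2}^{-1}(y_1))\in\Lambda_1\},\\
R_2&=\{(x,y) : (x_2,\beta_{x_3}^{-1}(y_2))\in\Lambda_2\},\\
R_3&=\{(x,y) : (x_3,y_3)\in\Lambda_3\}.
\end{align*}
Each $R_i$ has the same density as $\Lambda_i$, so $|R_i|\le(2/3)^\mu n^2$. Membership in $R_i$ ignores at least one coordinate of $x$ and at least two coordinates of $y$. Every coordinate ranges over a set whose size is a multiple of $N$, so $R_i$ is $N$-coarse.

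If $(x,y)\in R$, then the vertex $(y_1,x_2,x_3)$ of layer $r$ was not deleted. If moreover $(x,y)\notin R_1\cup R_2\cup R_3$, then the three stages contain paths of length $r$ that lead
\begin{align*}
(x_1,x_2,x_3)\longrightarrow(y_1,x_2,x_3)\longrightarrow(y_1,y_2,x_3)\longrightarrow(y_1,y_2,y_3).
\end{align*}
So $T$ links $(x,y)$, which proves~(iii).
\end{proof}

\section{Iterating the construction}\label{sec:iteration}

Each use of Lemma~\ref{lem:repair} replaces one set of pairs by three much sparser ones. We shall divide the degree parameter by four in each round, which outweighs the tripling. This gives Theorem~\ref{thm:main} in the following case.

\begin{proposition}\label{prop:threer}
Fix $r\ge3$ and let $t=3r$. For every sufficiently large power of two $D$, there is a graph on $D^t/2$ vertices, with girth at least $r$ and maximum degree $O(D)$, in which every two vertices, equal or not, are joined by a walk of length exactly $t$.
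\end{proposition}

\begin{proof}
Let $n=D^t$ and $J=\lceil 10\ln\ln D\rceil$. For $0\le j\le J$, put
\begin{align*}
D_j=D/4^j,\qquad N_j=D_j^r,\qquad s_j=4^{jt},
\end{align*}
so that $n=s_jN_j^3$. Fix an integer $K$ with $(2/3)^K\le 1/(12\cdot4^t)$, and put
\begin{align*}
\mu_j=K(j+1)\quad\text{for } j<J,\qquad\text{and}\qquad\mu_J=\lceil5\ln n\rceil.
\end{align*}
The numbers $D/D_j$, $s_j$ and $\mu_j$ are all bounded by a fixed power of $\ln D$. So, for large $D$, each $D_j$ is a large integer and $s_j,\mu_j\le D_j^{1/(4r)}$. Since $(3/4)^J\le(\ln D)^{-2}$, we also have
\begin{align}\label{eqn:sum}
\sum_{j=0}^{J}3^j\mu_j^2D_j\le D\left(K^2\sum_{j\ge0}(j+1)^2(3/4)^j+(3/4)^J\mu_J^2\right)=O(D).
\end{align}

Let $X$ and $Y$ be disjoint sets of size $n$. In rounds $j=0,\dots,J$ we build a network $F$ of length $t$ and girth at least $r$ from $X$ to $Y$, and we mark some elements of $X\cup Y$ as {\em abandoned}. At the start of round $j$ we have a list of $3^j$ subsets of $X\times Y$, each $N_j$-coarse and $s_j$-sparse, with the following property:
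\begin{quote}
every pair in $X\times Y$ is linked by $F$, contains an abandoned element, or belongs to a set on the list.
\end{quote}
Initially $F$ has no edges, nothing is abandoned, and the list consists of $X\times Y$.

In round $j$, we apply Lemma~\ref{lem:repair} with parameters $D_j,s_j,\mu_j$ to each set on the list in turn, each time replacing $F$ by $F\cup T$. By~\eqref{eqn:sum}, the maximum degree of $F$ never exceeds
\begin{align*}
\sum_{i=0}^J3^i\cdot13\mu_iD_i=O(D).
\end{align*}
This is less than $D_j^{1+1/(2r)}$, as the lemma requires. The round produces $3^{j+1}$ new sets, each $N_j$-coarse and of size at most $(2/3)^{\mu_j}n^2$. Every pair from a set on the old list is now linked or lies in a new set.

Suppose that $j<J$, and let $R'$ be one of the new sets. Call an element of $X\cup Y$ {\em heavy} for $R'$ if it lies in more than $n/s_{j+1}$ pairs of $R'$. Each of $X$ and $Y$ contains at most
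\begin{align*}
(2/3)^{\mu_j}s_{j+1}n\le 12^{-(j+1)}n
\end{align*}
heavy elements. We abandon them, and remove from $R'$ all pairs that contain one. What remains of $R'$ is $s_{j+1}$-sparse. The heavy elements form a union of classes, so it is still $N_j$-coarse, and hence $N_{j+1}$-coarse. These $3^{j+1}$ trimmed sets form the list for round $j+1$, and the stated property is maintained.

If $j=J$, then $(2/3)^{\mu_J}n^2<1$, so all the new sets are empty. Thus, in the end, $F$ links every pair that contains no abandoned element. The number of abandoned elements in each of $X$ and $Y$ is at most
\begin{align*}
\sum_{j\ge0}3^{j+1}12^{-(j+1)}n=n/3.
\end{align*}
We may therefore choose $X'\subseteq X$ and $Y'\subseteq Y$, each of size $n/2$, such that $F$ links all of $X'\times Y'$.

Delete the other inputs and outputs, and use Lemma~\ref{lem:gluing} to identify $X'$ with $Y'$. This gives a graph of girth at least $r$ with a set $S$ of $n/2$ vertices, every two of which are joined by a walk of length $t$.

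It remains to merge the internal vertices into $S$. Each network $T$ added in round $j$ has at most $t\mu_jn$ internal vertices, each of degree at most $13\mu_jD_j$. Split them into $2t\mu_j$ groups of size at most $n/2$, and add isolated vertices to bring each group to size exactly $n/2$. Now use Lemma~\ref{lem:gluing} to identify the groups with $S$, one group at a time. By~\eqref{eqn:sum}, the degree of a vertex of $S$ grows in total by at most
\begin{align*}
\sum_{j=0}^J3^j\cdot2t\mu_j\cdot13\mu_jD_j=O(D).
\end{align*}
So the maximum degree is $O(D)$ throughout, and the size condition of Lemma~\ref{lem:gluing} holds at every step because $n/2=D^{3r}/2$. Identifications preserve walks, so the final graph, whose vertex set is $S$, is as required.
\end{proof}

\section{Summary and conclusion}\label{sec:conclusion}

We now deduce the results stated in the introduction, and then mention some problems that remain.

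\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $g$. We show by induction on $t\ge3g$ that, for every sufficiently large power of two $D$, there is a graph on $D^t/2$ vertices, with girth at least $g$ and maximum degree $O(D)$, in which every two vertices are joined by a walk of length $t$. The case $t=3g$ is Proposition~\ref{prop:threer}.

Given such a graph for $t$, take $D$ disjoint copies $G_1,\dots,G_D$ of it. For each pair $i<j$ in turn, attach a pendant edge to every vertex of $G_i$, and use Lemma~\ref{lem:gluing} to identify the new leaves with the vertices of $G_j$. This adds a perfect matching between $G_i$ and $G_j$ while keeping the girth at least $g$. The resulting graph has $D^{t+1}/2$ vertices and maximum degree $O(D)$. Every vertex has a neighbour in every copy, including its own, so every two vertices are joined by a walk of length $t+1$. This completes the induction.

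Let $C$ be a constant such that the graph for $t$ has maximum degree at most $CD$. Given a large $d$, let $D$ be the largest power of two with $CD\le d$. Then the graph has at least $d^t/(2(2C)^t)$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vertex}]
The graph $G$ of Theorem~\ref{thm:main} has $\chi(G^t)=|V(G)|\ge cd^t$, which matches~\eqref{eqn:greedy}. Its bipartite double cover has the same maximum degree and has girth at least $g$. If $t$ is even, then walks of length $t$ in $G$ lift to show that each side of the cover is a clique in the $t$-th power.

It follows that $g_t^-\ge\lfloor t/3\rfloor$ for $t\ge9$. For smaller $t$ this holds because $g_t^-\ge3$. The inequality $g_t^-\le g_t^+$ is immediate from the definitions, and $g_t^+\le2t+2$ follows from~\eqref{eqn:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
For (i), apply Theorem~\ref{thm:main} with $t-1$ in place of $t$ and $\lfloor d/2\rfloor$ in place of $d$, and attach $\lfloor d/2\rfloor$ pendant edges to every vertex. These $\Omega(d^t)$ edges are pairwise at distance at most $t$ in the line graph. Greedy colouring gives the upper bound $O(d^t)$.

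For (ii), the graph of Theorem~\ref{thm:main} has $\alpha(G^t)=1$, while~\eqref{eqn:greedy} gives $\alpha(G^t)\ge|V(G)|/(d^t+1)$ for every $G$.
\end{proof}

The conjecture of Alon and Mohar is now open only in the range $t/3<g\le2t+2$, and it would be interesting to know whether $g_t^-/t$ tends to a limit. Our constant $1/3$ comes from the use of three blocks, each of girth about its length. The same argument does not work with two blocks, because the pairs missed by the first would then depend on every coordinate of the input.

We have not tried to optimise the constant in Theorem~\ref{thm:main}; the proof gives $c=t^{-O(t)}$. In view of~\cite{CaKo26}, it is natural to ask whether $\chi^t_g(d)\sim d^t$ for every $g$ and all sufficiently large $t$. We also know of no explicit construction of graphs as in Theorem~\ref{thm:main}.

\end{document}
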